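\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal Factors in Bilateral Hardy-type Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best factors in the basic estimates for bilateral Hardy-type inequalities, for all $1<p\le q<\infty$ and for measures that may have atoms. For functions vanishing at both endpoints, and for functions centred at their best constant approximation, a single isoperimetric constant bounds the optimal constant from both sides, and the best factor is Bliss's constant $k_{q,p}$. For functions of mean zero, the best factor is determined by an explicit one-parameter family of measures. When $p<q$, it equals $k_{q,p}$ if and only if $2\le q\le p/(p-1)$. It also equals $k_{p,p}$ when $2\le p=q\le3$. For all $q\ge2$, a single isoperimetric constant suffices up to the factor $2$, which is the least factor independent of $q$.
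\end{abstract}

\noindent{\small\emph{Key words and phrases.} Hardy-type inequality, Bliss constant, mean zero, isoperimetric constant, optimal factor, Sobolev-type inequality.}
\bigskip

With a boundary condition at one endpoint and $1<p\le q<\infty$, the optimal constant in a Hardy-type inequality lies between an explicit constant $B$ and $k_{q,p}B$, and the factor $k_{q,p}$ is best possible \cite{Bl,LM}. In the bilateral situation the basic estimates are due to Chen \cite{C13}; see also \cite{C15}, and Liao \cite{Li} for sequences. Chen's estimates use two isoperimetric constants $B_*\le B^*$ and exclude atoms. For functions of mean zero, they are limited to $p\le2\le q$ and carry the larger factor $k_{2,p}$.

The first section treats functions vanishing at both endpoints. There the smaller constant alone suffices, with the factor $k_{q,p}$ (Theorem \ref{tD}). The second section proves the same for the best centring (Theorem \ref{tN}) and then turns to mean zero. The natural guess that the factor is again $k_{q,p}$ is false. Our main result, Theorem \ref{tM}, identifies the best factor for all $p\le q$ and decides the guess for every $p<q$. The third section studies the diagonal $p=q$, obtains the universal factor $2$ (Theorem \ref{tU}), and applies it to the Sobolev-type inequality.

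\section{The case of Dirichlet boundaries}

Let $I$ be an interval with endpoints $-M<N$, finite or not, and let $\mu,\nu$ be Borel measures on $I$, with $\nu$ finite on compact sets. Throughout, $1<p\le q<\infty$, and $p',q'$ are the conjugate exponents. Let $v$ be the density of the absolutely continuous part of $\nu$, and put
\[
h=v^{-1/(p-1)}\in(0,\infty],\qquad \hat\nu(\dd x)=h(x)\,\dd x .
\]
The functions in our inequalities are real and absolutely continuous on compact subintervals. As in \cite{C13}, we set $f'=0$ on a Lebesgue null set carrying the singular part of $\nu$, so that $\|f'\|_{\nu,p}^p=\int|f'|^pv\,\dd x$. Norms with a single index refer to Lebesgue measure, and $0\cdot\infty=0$.

We study the optimal constant $A^D$ in
\[
\|f\|_{\mu,q}\le A^D\|f'\|_{\nu,p},\qquad f(-M)=f(N)=0,
\]
where the boundary values are limits, in terms of
\[
B^D=\sup_{-M<x\le y<N}\mu[x,y]^{1/q}\big(\hat\nu(-M,x)^{1-p}+\hat\nu(y,N)^{1-p}\big)^{-1/p}.
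\]

The starting point is the inequality of Hardy ($p=q$) and Bliss \cite{Bl} ($p<q$). Put
\[
\gamma=q/p',\qquad \alpha=1/\gamma,\qquad \lambda(\dd x)=\gamma x^{-\gamma-1}\dd x\ \text{ on }(0,\infty),
\]
so that $\lambda[x,\infty)=x^{-\gamma}$. For $\phi$ on $[0,\infty)$ with $\phi(0)=0$,
\begin{equation}\label{bliss}
\|\phi\|_{\lambda,q}\le k_{q,p}\|\phi'\|_p .
\end{equation}
The best constant is $k_{p,p}=p^{1/p}p'^{\,1/p'}$ on the diagonal, and
\[
k_{q,p}=\bigg[\frac{\Gamma(1/\delta)}{\Gamma(1/(p\delta))\,\Gamma(1/(q'\delta))}\bigg]^{\delta}
\qquad\text{if }\delta:=\frac1p-\frac1q>0 .
\]
For $p<q$, equality holds at $\phi_0(x)=x(1+x^{q/p-1})^{-p/(q-p)}$. Note that $k_{q,p}=k_{p',q'}$. Replacing $\phi$ by $\int_0^{x\wedge n}|\phi'|$ shows that functions which are constant for large $x$ already give the best constant.

Our first step merges two branches of a function into one function on the half-line.

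\begin{lem}\label{merge}
Let $J_1,J_2\subset I$ be intervals with disjoint interiors, and let $o_i$ be an endpoint of $J_i$. Let $\psi\ge0$ be bounded, with $\psi(x)\to0$ as $x\to o_i$ in $J_i$. For $0<t<\sup_{J_i}\psi$, let $x_i(t)$ be the first point of $J_i$, starting from $o_i$, at which $\psi=t$. Let $R_i(t)$ be the $\hat\nu$-measure of the segment from $o_i$ to $x_i(t)$. For the other $t>0$, set $R_i(t)=\infty$. Then for each $\varepsilon>0$ there is a bounded nondecreasing $\phi$ on $[0,\infty)$ with $\phi(0)=0$ such that
\[
\|\phi'\|_p^p\le\int_{J_1\cup J_2}|\psi'|^p\dd\nu+\varepsilon,\qquad
\big(R_1(t)^{1-p}+R_2(t)^{1-p}\big)^{q/p}\le\lambda(\phi>t)\quad(t>0).
\]
\end{lem}

\begin{proof}
We may assume that the integral is finite and that $T=\sup_{J_1\cup J_2}\psi>0$. Let $e_i(t)$ be the integral of $|\psi'|^p\dd\nu$ from $o_i$ to $x_i(t)$. This function is nondecreasing. Let $w_i$ be its a.e.\ derivative, with $w_i=0$ for $t\ge\sup_{J_i}\psi$. If $s<t$ and $R_i(t)<\infty$, H\"older's inequality gives
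\[
t-s\le(e_i(t)-e_i(s))^{1/p}(R_i(t)-R_i(s))^{1/p'}.
\]
Hence $R_i'\ge w_i^{1-p'}$ a.e.\ where $R_i$ is finite, and so $R_i(t)\ge\int_0^tw_i^{1-p'}$.

Put $w=w_1+w_2+\varepsilon/T$ and $\rho(t)=\int_0^tw^{1-p'}$ for $0\le t\le T$. If $R_i(t)<\infty$, then
\[
\rho(t)^p\le\Big(\int_0^tw_iw^{-p'}\Big)\Big(\int_0^tw_i^{1-p'}\Big)^{p-1}\le R_i(t)^{p-1}\int_0^tw_iw^{-p'} .
\]
Summing over $i$ gives $R_1^{1-p}+R_2^{1-p}\le\rho^{1-p}$ on $(0,T)$.

The function $\rho$ is Lipschitz and $\rho'>0$ a.e., so its inverse $\phi$ is absolutely continuous. Extend $\phi$ by the constant $T$. Then $\|\phi'\|_p^p=\int_0^T(\rho')^{1-p}=\int_0^Tw$, which gives the first bound. For $t<T$ we have $\lambda(\phi>t)=\rho(t)^{(1-p)q/p}$, which gives the second. For $t\ge T$ the second bound is trivial.
\end{proof}

\begin{thm}\label{tD}
For all $\mu,\nu$ and $1<p\le q<\infty$,
\[
B^D\le A^D\le k_{q,p}B^D .
\]
For each $(p,q)$, both factors $1$ and $k_{q,p}$ are best possible.
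\end{thm}

\begin{proof}
(a) Let $B^D<\infty$ and $f\not\equiv0$, and let $|f|$ attain its maximum at $z$. Apply Lemma \ref{merge} to $\psi=|f|$, with $J_1=(-M,z]$, $J_2=[z,N)$, $o_1=-M$ and $o_2=N$. For $t<|f(z)|$, the set $\{|f|>t\}$ lies in $[x_1(t),x_2(t)]$. Therefore
\[
\mu(|f|>t)\le(B^D)^q\lambda(\phi>t),\qquad t>0.
\]
Integrate against $\dd(t^q)$, use \eqref{bliss}, and let $\varepsilon\to0$. This proves the upper bound.

(b) Fix $x\le y$. Put $h_n=(h\wedge n)1_{[-n,n]}$, $L_1=\int_{-M}^xh_n$ and $L_2=\int_y^Nh_n$, with $n$ large. Let $f=1$ on $[x,y]$, with $f'=h_n/L_1$ to the left of $x$ and $f'=-h_n/L_2$ to the right of $y$. Then $f$ vanishes at both ends and $\|f'\|_{\nu,p}^p\le L_1^{1-p}+L_2^{1-p}$. Letting $n\to\infty$ gives $A^D\ge B^D$.

(c) If $\mu$ is a point mass, H\"older's inequality gives $A^D=B^D$. If $I=(0,\infty)$, $\nu=\dd x$ and $\mu=\lambda$, then $B^D=1$ and $A^D=k_{q,p}$. Indeed, a function that is constant for large $x$ can be brought down to zero over a long interval at arbitrarily small cost in $\|\phi'\|_p$.
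\end{proof}

The lower bound and its test function come from \cite{C13}. The upper bound in \cite[Theorem 1.6]{C13} requires $\mu$ to have no atoms, and it uses a constant which can be $2^{1/p-1/q}$ times $B^D$. The method above is Maz'ya's: Lemma \ref{merge} and \eqref{bliss} form a one-dimensional version of his sharp capacitary inequality (see \cite[Theorem 4]{MS}), from which the upper bound can be read off for regular weights. We need the theorem for arbitrary $\mu$ in the next section. It also sharpens \cite[Theorem 1.11]{C13}.

\begin{cor}
Let $\|F\|_{\mathbb B}=\sup_{g\in\mathcal G}\int|F|g\,\dd\mu$ for a class $\mathcal G$ of nonnegative Borel functions. Then the two-sided estimate of Theorem \ref{tD} remains true with $\|\,|f|^q\|_{\mathbb B}^{1/q}$ in place of $\|f\|_{\mu,q}$ and $\|1_{[x,y]}\|_{\mathbb B}$ in place of $\mu[x,y]$.
\end{cor}

\begin{proof}
Apply the theorem to $g\mu$ and take the supremum over $g$.
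\end{proof}

\begin{exa}
Let $\mu=\nu=\dd x$ on $(0,1)$, $p=2$ and $q=4$. Then $k_{4,2}=3^{1/4}$ and $108^{-1/4}\le A^D\le36^{-1/4}$. With the same factor, the constant of \cite{C13} gives the upper bound $18^{-1/4}$.
\end{exa}

\section{The case of centred functions}

From now on $\mu$ is finite and nonzero, and $\pi=\mu/\mu(I)$. Let $A$ and $\bar A$ be the optimal constants in
\[
\|f-\pi(f)\|_{\mu,q}\le A\|f'\|_{\nu,p},\qquad
\inf_{c\in\R}\|f-c\|_{\mu,q}\le\bar A\|f'\|_{\nu,p}.
\]
They agree when $q=2$. For $x<y$ in $I$, write $s=\mu[-M,x]$ and $t=\mu[y,N]$. The isoperimetric constants of \cite{C13} are
\[
B_*=\sup\frac{\hat\nu[x,y]^{1/p'}}{(s^{1-q'}+t^{1-q'})^{1/q'}},\qquad
B^*=\sup\frac{\hat\nu[x,y]^{1/p'}}{(s^{-\alpha}+t^{-\alpha})^{1/p'}},
\]
where the suprema are over $x<y$ with $st>0$. The denominators are the $\ell^{q'}$ and $\ell^{p'}$ norms of $(s^{-1/q},t^{-1/q})$, so $B_*\le B^*\le2^{1/p-1/q}B_*$.

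When $I=\R$ and $\nu=\dd x$, we have $B^*\le1$ for every $\mu$ such that
\begin{equation}\label{tail}
\mu[x,\infty)\le x^{-\gamma},\qquad\mu(-\infty,-x]\le x^{-\gamma}\qquad(x>0).
\end{equation}
We say that $(\mu,\nu)$ is \emph{standard} if $I=\R$, $\nu=\dd x$, and $\mu$ is a probability measure with compact support.

\begin{lem}\label{red}
Let $B$ be $B_*$ or $B^*$. If an estimate $A\le CB$, or $\bar A\le CB$, holds for all standard pairs, then it holds for all pairs.
\end{lem}

\begin{proof}
Assume $B<\infty$. The points $x$ with $\mu[-M,x]\,\mu[x,N]>0$ form an interval $I_0$ of full $\mu$-measure. If $I_0$ is a single point, there is nothing to prove. Otherwise take $J=[a,b]\subset I_0$ with $a<b$ and $\mu(J)>0$. Then $\hat\nu(J)<\infty$.

The change of variable $x\mapsto\hat\nu[a,x]$ and its inverse are absolutely continuous, and they turn $\int_J|f'|^p\dd\nu$ into an unweighted integral. The image of $\mu|_J$ has isoperimetric constant at most $B$. Normalizing its mass rescales all the constants by the same number. Hence
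\[
\|(f-c_J)1_J\|_{\mu,q}\le CB\|f'\|_{\nu,p},
\]
where $c_J$ is the mean of $f$ on $J$, or the best constant there. If the right side is finite, $c_J$ stays bounded as $J\uparrow I_0$. Fatou's lemma, along a subsequence with $c_J\to c$, gives $f\in L^q(\mu)$ and the same bound for $\|f-c\|_{\mu,q}$. In the case of means, $c=\pi(f)$ by dominated convergence.
\end{proof}

The constant $\bar A$ is dual to a Dirichlet constant. For $p=q=2$, such a duality is used in \cite[\S1]{C15}.

\begin{thm}\label{tN}
For $1<p\le q<\infty$,
\[
B_*\le\bar A\le k_{q,p}B_* ,
\]
and both factors are best possible. Moreover, $\bar A\le A\le2^{|1-2/q|}\bar A$.
\end{thm}

\begin{proof}
(a) Fix $x<y$. Take $f'=(h\wedge n)1_{[x,y]}$ with $f(x)=0$, and put $L=f(y)$. Then $\|f'\|_{\nu,p}^p\le L$ and
\[
\inf_c\|f-c\|_{\mu,q}^q\ge\inf_c\big(s|c|^q+t|L-c|^q\big)=L^q(s^{1-q'}+t^{1-q'})^{1-q}.
\]
Letting $n\to\infty$ gives $\bar A\ge B_*$. Equality holds when $\mu$ has two-point support.

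(b) Let the pair be standard. Let $F(x)=\mu(-\infty,x]$, and let $Q$ be the quantile function. Let $\sigma$ be the image under $F$ of Lebesgue measure on $\{0<F<1\}$. If $0<s\le F(x)\le F(y)\le1-t<1$, then $\mu(-\infty,x]\ge s$ and $\mu[y,\infty)\ge t$. Therefore
\[
\sigma[s,1-t]^{1/p'}\le B_*(s^{1-q'}+t^{1-q'})^{1/q'}.
\]
Theorem \ref{tD}, with the exponents $q'\le p'$, now gives $\|G\|_{\sigma,p'}\le k_{q,p}B_*\|G'\|_{q'}$ whenever $G(0)=G(1)=0$.

For $g\in L^{q'}(\mu)$ with $\mu(g)=0$, take $G(u)=\int_0^ug\circ Q$. Then $G(F(x))=\int_{(-\infty,x]}g\,\dd\mu$, and Fubini's theorem gives
\[
\mu(fg)=-\int f'(x)G(F(x))\,\dd x\le k_{q,p}B_*\|f'\|_p\|g\|_{\mu,q'} .
\]
The supremum of $\mu(fg)$ over such $g$ of norm one is $\inf_c\|f-c\|_{\mu,q}$. Lemma \ref{red} completes the upper bound.

(c) Write $\lambda_\eta=\lambda|_{[\eta,\infty)}$, and take $\nu=\dd x$ and $\mu=\lambda_\eta+\Lambda\delta_0$. By \eqref{tail}, $B_*\le B^*\le1$. For bounded $\phi$ vanishing on $(-\infty,0]$, we have $\inf_c\|\phi-c\|_{\mu,q}\to\|\phi\|_{\lambda_\eta,q}$ as $\Lambda\to\infty$. Letting $\eta\to0$ shows that $k_{q,p}$ cannot be reduced, even with $B^*$ in place of $B_*$.

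(d) The map $f\mapsto f-\pi(f)$ has norm at most $2$ on $L^1$ and $L^\infty$, and at most $1$ on $L^2$. By the Riesz--Thorin theorem, its norm on $L^q$ is at most $2^{|1-2/q|}$. Apply it to $f-c$.
\end{proof}

For sequences, Liao \cite{Li} proved $B_*\le\bar A\le k_{q,p}B^*$. Theorem \ref{tN} shows that $B^*$ is not needed for $\bar A$.

The constant $A$ behaves differently. For $0<m<1$, define a random variable on the probability space $((0,1),\dd u)$, whose expectation we denote by $\E$:
\[
X_m(u)=u^{-\alpha}\quad(u<m),\qquad X_m(u)=-(1-u)^{-\alpha}\quad(u>m).
\]
Its law $\mu_m$ has density $\gamma|x|^{-\gamma-1}$ outside the gap $(-(1-m)^{-\alpha},m^{-\alpha})$. With $\nu=\dd x$, it has $B^*=1$. Set
\begin{equation}\label{K}
K_{q,p}=\sup_{0<m<1}\ \sup_f\frac{\|f(X_m)-\E f(X_m)\|_q}{\|f'\|_p},
\end{equation}
where $f\not\equiv0$ runs over the bounded nondecreasing functions on $\R$ with $f(0)=0$. The next lemma says that the measures $\mu_m$ are extremal. We write $\sg{z}^\beta=|z|^\beta\operatorname{sgn}z$.

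\begin{lem}\label{comp}
For every pair $(\mu,\nu)$ we have $A\le K_{q,p}B^*$. Consequently $K_{q,p}=\sup_mA(\mu_m)$, and this factor is best possible.
\end{lem}

\begin{proof}
(a) By Lemma \ref{red} and a dilation, we may assume that the pair is standard and $B^*=1$. (If $B^*=0$, then $\mu$ is a point mass.) For all $x,y$ with positive tails,
\[
y-\mu[y,\infty)^{-\alpha}\le x+\mu(-\infty,x]^{-\alpha}.
\]
Choose a number between the supremum of the left side and the infimum of the right side, and translate it to $0$. Then \eqref{tail} holds.

(b) Let $\|f'\|_p<\infty$. We may assume that $f(0)=0$, and that $f'=0$ outside a compact interval containing $0$ and the support of $\mu$. Apply Lemma \ref{merge} to $\psi=f^+$ and to $\psi=f^-$, using the two half-lines and $o_1=o_2=0$. We obtain functions $\phi_+$ and $\phi_-$. By \eqref{tail} and $q\ge p$,
\begin{equation}\label{dom}
\mu(f^\pm>t)\le R_1(t)^{-\gamma}+R_2(t)^{-\gamma}\le\big(R_1(t)^{1-p}+R_2(t)^{1-p}\big)^{q/p}\le\lambda(\phi_\pm>t).
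\end{equation}
Define $\tilde f(x)=\phi_+(x)$ for $x\ge0$ and $\tilde f(x)=-\phi_-(-x)$ for $x\le0$. Then $\|\tilde f'\|_p^p\le\|f'\|_p^p+2\varepsilon$.

(c) Let $Y$ be the nonincreasing function on $(0,1)$ whose law is that of $f$ under $\mu$. We may assume that $Y$ is not constant. Since $\lambda$ is the image of Lebesgue measure under $u\mapsto u^{-\alpha}$, \eqref{dom} gives
\[
-\phi_-\big((1-u)^{-\alpha}\big)\le Y(u)\le\phi_+(u^{-\alpha})\qquad\text{a.e.}
\]
The function $g=\sg{Y-\E Y}^{q-1}$ is nonincreasing. Choose $m\in(0,1)$ such that $g\ge\E g$ on $(0,m)$ and $g\le\E g$ on $(m,1)$, and put $\tilde Y=\tilde f(X_m)$. Then $(g-\E g)Y\le(g-\E g)\tilde Y$ a.e. Hence
\[
\|Y-\E Y\|_q^q=\E[(g-\E g)Y]\le\E[g(\tilde Y-\E\tilde Y)]\le\|Y-\E Y\|_q^{q-1}K_{q,p}\|\tilde f'\|_p .
\]
Let $\varepsilon\to0$. The remaining assertions follow from $B^*(\mu_m)=1$.
\end{proof}

To estimate $K_{q,p}$, introduce
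\[
c_{q,p}=\sup_{s,t>0,\ s+t=1}(st^q+ts^q)^{1/q}(s^{-\alpha}+t^{-\alpha})^{1/p'} .
\]
The expression under the supremum is the ratio $A/B^*$ for $\mu=s\delta_0+t\delta_1$ and $\nu=\dd x$. The reduction to two-point laws in the next proof is the one used for sharp centring inequalities in \cite{Pi}.

\begin{lem}\label{two}
We have $\max\{k_{q,p},c_{q,p}\}\le K_{q,p}\le c_{q,p}k_{q,p}$. If $q\ge2$, then $c_{q,p}\le2^{(1/p'-1/q)^+}$.
\end{lem}

\begin{proof}
The lower bounds follow from Lemma \ref{comp}, applied to two-point measures and to the measures in part (c) of the proof of Theorem \ref{tN}.

Put $\Psi(a,b)=(a^{p/q}+b^{p/q})^{q/p}$. We claim that every bounded random variable $Y$ satisfies
\begin{equation}\label{cl}
\E|Y-\E Y|^q\le c_{q,p}^q\,\Psi\big(\E(Y^+)^q,\E(Y^-)^q\big).
\end{equation}
Suppose first that $Y$ takes the values $y_1>y_2$ with probabilities $t$ and $s$. The left side is $(st^q+ts^q)(y_1-y_2)^q$. Also
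\[
y_1-y_2\le t^{-1/q}\|Y^+\|_q+s^{-1/q}\|Y^-\|_q\le(s^{-\alpha}+t^{-\alpha})^{1/p'}\big(\|Y^+\|_q^p+\|Y^-\|_q^p\big)^{1/p},
\]
which gives \eqref{cl}. Every integrable law is a mixture of laws that have the same mean and are carried by at most two points \cite[Lemma 14.4]{Ka}. Since $\Psi$ is concave, Jensen's inequality gives \eqref{cl} in general.

For $Y=f(X_m)$ as in \eqref{K}, inequality \eqref{bliss} on the two half-lines gives $\|Y^+\|_q^p+\|Y^-\|_q^p\le k_{q,p}^p\|f'\|_p^p$. This proves the upper bound. Finally, for $q\ge2$ we have $st^q+ts^q\le st$, while
\[
(s^{-\alpha}+t^{-\alpha})^\gamma\le2^{(\gamma-1)^+}(s^{-1}+t^{-1})=2^{(\gamma-1)^+}/(st).\qedhere
\]
\end{proof}

Thus $K_{q,p}=k_{q,p}$ when $2\le q\le p'$. Perturbing the Bliss extremal shows that this range cannot be enlarged off the diagonal.

\begin{lem}\label{counter}
Let $p<q$. If $q>p'$ or $q<2$, there is a pair with $A>k_{q,p}B^*$. If $2<q\le p'$, there is a pair with $A>k_{q,p}B_*$.
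\end{lem}

\begin{proof}
Take $I=\R$ and $\nu=\dd x$, and extend $\phi_0$ by zero to the negative axis. On $(0,\infty)$ we have $0<\phi_0'\le1$ and $\phi_0(x)\le x\wedge1$. So $S_j=\int\phi_0^j\dd\lambda$ is finite for $j>\gamma$, in particular for $j=q-1$. We use three facts:
\[
S_q=k_{q,p}^q\|\phi_0'\|_p^q,\qquad
\int_0^\eta\phi_0^q\,\dd\lambda=O(\eta^{q/p}),\qquad
|\phi_0-z|^q\ge\phi_0^q-qz\phi_0^{q-1}\quad(z\in\R).
\]

(a) Let $q>p'$, that is, $\gamma>1$. Fix $\tau>0$, and then $L\ge1$ with $\frac{\gamma}{\gamma-1}L^{1-\gamma}\le\tau/2$. For small $\ell>0$ take
\[
\mu=\lambda_{L\ell}+\ell^{-\gamma}\delta_{-\ell},\qquad f(x)=\phi_0(x)-\tau\,(x^-\wedge\ell).
\]
By \eqref{tail}, $B^*\le1$. We have $\mu(f)\le-\tau\ell^{1-\gamma}/2$ and $\mu(\R)\le2\ell^{-\gamma}$, so $\pi(f)\le-\tau\ell/4$. As $\ell\to0$,
\begin{align*}
\|f-\pi(f)\|_{\mu,q}^q&\ge S_q+\tfrac14qS_{q-1}\tau\ell+o(\ell),\\
k_{q,p}^q\|f'\|_p^q&=k_{q,p}^q\big(\|\phi_0'\|_p^p+\tau^p\ell\big)^{q/p}=S_q+C\tau^p\ell+o(\ell),
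\end{align*}
where $C$ depends only on $p$ and $q$. Choosing $\tau$ small, and then $\ell$ small, gives $A>k_{q,p}$.

(b) Let $q<2$. Then $p'>2$ and $\gamma<1$, so $S_1<\infty$. Take $\mu=\lambda_\eta+\Lambda\delta_0$ with $\eta=\Lambda^{-\alpha}$. Again $B^*\le1$. As $\Lambda\to\infty$, we have $\pi(\phi_0)\sim S_1/(2\Lambda)$ and $\eta^{q/p}=\Lambda^{1-p'}=O(\Lambda^{-1})$. Hence
\[
\|\phi_0-\pi(\phi_0)\|_{\mu,q}^q\ge S_q+\Lambda\,\pi(\phi_0)^q-O(\Lambda^{-1}).
\]
The middle term has order $\Lambda^{1-q}$, which dominates $\Lambda^{-1}$. So $A>k_{q,p}$ for large $\Lambda$.

(c) Let $2<q\le p'$, so that $\gamma\le1$. For large $T$, define $\mu$ on $(0,\infty)$, of total mass $T$, by
\[
\mu[y,\infty)=\min\Big\{T,\ \big[(y^{q'/p'}-T^{1-q'})^+\big]^{1-q}\Big\}.
\]
For $0<x<y$ we have $(y-x)^{q'/p'}\le T^{1-q'}+\mu[y,\infty)^{1-q'}$, and therefore $B_*\le1$. Moreover,
\[
T\wedge y^{-\gamma}\le\mu[y,\infty)\le T\wedge(2^{q-1}y^{-\gamma}),
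\]
and $\mu[y,\infty)\ge y^{-\gamma}+c_0T^{1-q'}$ for $1\le y\le2$, with $c_0>0$ independent of $T$. From $\mu(\phi_0^j)=\int\mu[y,\infty)\,\dd\phi_0^j(y)$ we obtain, with some $c_1>0$,
\[
\mu(\phi_0^q)\ge S_q+c_1T^{1-q'}-O(T^{1-p'}),\quad
\mu(\phi_0^{q-1})=O(1),\quad
\pi(\phi_0)=O(T^{-1}\log T).
\]
Since $q'<2<p'$, it follows that $\|\phi_0-\pi(\phi_0)\|_{\mu,q}^q>S_q$ for large $T$.
\end{proof}

These lemmas combine into the main result.

\begin{thm}\label{tM}
Let $\mu$ be any finite nonzero Borel measure, and let $1<p\le q<\infty$. Then
\[
B_*\le A\le K_{q,p}B^* ,
\]
and the factor $K_{q,p}$ defined by \eqref{K} is best possible. It satisfies
\[
\max\{k_{q,p},c_{q,p}\}\le K_{q,p}\le c_{q,p}k_{q,p}.
\]
Furthermore:
\begin{enumerate}
\item[(1)] If $2\le q\le p'$, then $K_{q,p}=k_{q,p}$.
\item[(2)] For every other pair of exponents with $p<q$, we have $K_{q,p}>k_{q,p}$.
\item[(3)] For $p<q$, the estimate $A\le k_{q,p}B_*$ holds for all measures if and only if $q=2$.
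\end{enumerate}
\end{thm}

\begin{proof}
The lower bound, and the case $q=2$ of (3), follow from Theorem \ref{tN}. The rest follows from Lemmas \ref{comp}--\ref{counter} and $B_*\le B^*$.
\end{proof}

A criterion for $A<\infty$, in terms of other constants, was already given by Chua and Wheeden \cite{CW}. The new point here is the factor. The closest earlier estimate is $A\le k_{2,p}B^*$, for $p\le2\le q$ and $\mu$ without atoms \cite[Theorem 2.6]{C13}, \cite[\S2]{C15}. Its proof for $q>2$ replaces $\mu$ by $g\mu$ while keeping the centre $\pi(f)$, although the $L^2$ estimate being applied is centred at the mean of $g\mu$. We do not rely on that step. The following remark shows that the stated bound is true, and that it is never optimal for $q>2$.

\begin{rem}\label{mono}
\emph{We have $K_{q,p}<k_{2,p}$ for $p\le2<q$.} Put $a=1/q$, $b=1/p'$ and $\delta=1-a-b$. Malmst\'en's integral for $\log\Gamma$ gives
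\[
\log k_{q,p}=L(a,b):=\int_0^\infty(1-e^{-as})(1-e^{-bs})\frac{\delta}{e^{\delta s}-1}\frac{\dd s}{s},
\]
with the limiting value when $\delta=0$. The function $\chi(x)=\log((e^x-1)/x)$ satisfies $\chi'\ge1/2$ for $x\ge0$. Hence
\[
\frac{1-e^{-as}}{a}\,\frac{\delta}{e^{\delta s}-1}=\exp\big(\chi(as)-as-\chi(\delta s)\big)
\]
is nondecreasing in $a$. So $L/a$ is nondecreasing in $a$, and by symmetry $L/b$ is nondecreasing in $b$. In particular, $k_{q,p}\le k_{q,q}$ for all $p\le q$. Letting $b\to0$ gives $L(\frac12,b)/b\ge\int_0^\infty\frac12e^{-s/2}\dd s=1$. For $a<\frac12$ and $b\le\frac12$ we conclude that
\[
L(\tfrac12,b)-L(a,b)\ge(1-2a)L(\tfrac12,b)\ge(1-2a)b>(b-a)^+\log2 .
\]
Now apply Lemma \ref{two}.
\end{rem}

\begin{exa}
For $p=4/3$ and $q=4$, the best factor is $2/\sqrt\pi\approx1.128$, whereas $k_{2,p}=3^{1/4}\approx1.316$. For fixed $p$ and $q\to\infty$, we have $k_{q,p}\to1$. Taking $t=1/q$ in the definition of $c_{q,p}$ and using Lemma \ref{two} gives $K_{q,p}\to2^{1/p'}$. So the failure in Theorem \ref{tM}(2) can be substantial.
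\end{exa}

\section{The diagonal, the factor 2, and the Sobolev-type inequality}

On the diagonal, \eqref{bliss} has no extremal function to perturb. It turns out that the Bliss factor survives there for some exponents outside the range $2\le q\le p'$.

\subsection*{The diagonal}

In this subsection $q=p$ and $r=p'$, so that $\alpha=r-1$ and $B_*=B^*$. For a Lipschitz function $G\ge0$ on $[0,1]$ with $G(0)=G(1)=0$, put $\mathcal I_m(G)=\int_\R G(\mu_m(x,\infty))^r\dd x$. Explicitly,
\[
\mathcal I_m(G)=\alpha\int_0^m\Big(\frac Gu\Big)^r\dd u+\alpha\int_m^1\Big(\frac G{1-u}\Big)^r\dd u+\big(m^{-\alpha}+(1-m)^{-\alpha}\big)G(m)^r .
\]
If $f$ is nondecreasing and $f(X_m)$ is integrable, Fubini's theorem gives
\begin{equation}\label{fub}
\E[G'f(X_m)]=\int_\R f'(x)\,G(\mu_m(x,\infty))\,\dd x .
\end{equation}
We bound $\mathcal I_m$ by the classical method of special (Bellman) functions. The function used is a shifted power.

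\begin{lem}\label{bell}
Let $a>1$ and $\kappa\in\R$. Suppose that for each $c\in\{1,-1\}$ there are numbers $b$ and $w$ such that, for all $x\ge0$ and $y=x+bc$,
\begin{equation}\label{hj}
\alpha(x^r-|y|^r)+ar(b-1)c\sg{y}^\alpha\ \le\ w\ \le\ a|y|^r-x^r-\kappa cx .
\end{equation}
Then $K_{p,p}\le H:=a(a-1)^{-1/p}$.
\end{lem}

\begin{proof}
(a) We show that $\mathcal I_m(G)\le H^r\|G'+c\|_r^r$ for every real $c$. By homogeneity and continuity, it suffices to take $c=\pm1$. Put
\[
x=G(u)/u,\qquad y=x+bc,\qquad z=G'(u)+c,\qquad W=a|y|^r-w .
\]
Young's inequality gives $ar\sg y^\alpha z\le H^r|z|^r+\alpha(a-1)|y|^r$. Together with the left half of \eqref{hj}, this yields
\[
\frac{\dd}{\dd u}(uW)=W+ar\sg y^\alpha\big(z-y+(b-1)c\big)\le H^r|z|^r-\alpha x^r .
\]
Integrate over $(0,m)$ and use the right half of \eqref{hj} at $u=m$:
\[
H^r\int_0^m|G'+c|^r\ge\alpha\int_0^m(G/u)^r+m^{-\alpha}G(m)^r+\kappa c\,G(m).
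\]
Add the same inequality for $G(1-u)$, $1-m$ and $-c$. The terms containing $\kappa$ cancel, and the claim follows.

(b) For $Y=f(X_m)$ as in \eqref{K}, the function $g=\sg{Y-\E Y}^{p-1}$ is bounded and nonincreasing. So $G(u)=\int_0^u(g-\E g)$ is Lipschitz and nonnegative, and it vanishes at $0$ and $1$. By \eqref{fub} and (a),
\[
\|Y-\E Y\|_p^p=\E[G'Y]\le\|f'\|_p\,\mathcal I_m(G)^{1/r}\le H\|f'\|_p\|Y-\E Y\|_p^{p-1}.\qedhere
\]
\end{proof}

The choice $a=2$ gives $H=2$, and the choice $a=r$ gives $H=k_{p,p}$.

\begin{lem}\label{verify}
The hypothesis of Lemma \ref{bell} holds with $a=2$ when $1<r\le2$. It holds with $a=r$ when $3/2\le r\le2$, and also for all $r$ sufficiently close to $2$.
\end{lem}

\begin{proof}
(a) Let $r\le2$, with $a=2$ or $a=r\ge3/2$. Take $b=a/(a-\alpha)$. The left side of \eqref{hj} is then $\alpha D(x,y)$, where
\[
D(x,y)=|x|^r-|y|^r-r\sg y^\alpha(x-y)=r\int_y^x\big(\sg s^\alpha-\sg y^\alpha\big)\,\dd s .
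\]
The function $\sg s^\alpha$ is $\alpha$-H\"older, with constant $1$ on each half-line and constant $2^{1-\alpha}\le2-\alpha$ on $\R$. Therefore $D\le|x-y|^r$ if $xy\ge0$, and $D\le(2-\alpha)|x-y|^r$ always.

So the left half of \eqref{hj} holds with $w=\alpha b^r$ for $c=1$, and with $w=\alpha(2-\alpha)b^r$ for $c=-1$. Take $\kappa=(1+2\alpha)b^\alpha$. After replacing $x$ by $bx$, the right half becomes, for $x\ge0$,
\begin{align}
a|x-1|^r-x^r+(1+2\alpha)x&\ge\alpha(2-\alpha),\label{minus}\\
a(x+1)^r-x^r-(1+2\alpha)x&\ge\alpha.\label{plus}
\end{align}

(b) Put $z=1-x\le1$. Since $x^r=1-rz+D(x,1)\le1-rz+|z|^r$, inequality \eqref{minus} follows from
\[
(a-1)|z|^r-\alpha z+\alpha^2\ge0 .
\]
This is clear for $z\le0$. For $0\le z\le1$, the expression is at least $(z/2-\alpha)^2$.

(c) Let $a=2$. We have $2(x+1)^r-x^r\ge(x+1)^r+1$. The inequality $t\log t\ge2t-e$ gives
\[
(x+1)^r\ge(x+1)\big(1+\alpha\log(x+1)\big)\ge x+1+\alpha(2x-1).
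\]
This proves \eqref{plus}.

(d) Let $a=r\in[3/2,2]$. The derivative in $r$ of the difference of the two sides of \eqref{plus} is
\[
(x+1)^r-1-2x+r(x+1)^r\log(x+1)-x^r\log x\ \ge\ rx-2x+\alpha x\ \ge\ 0 .
\]
So it suffices to take $r=3/2$ and to show that $\Phi:=3(x+1)^{3/2}-2x^{3/2}-4x-1\ge0$. For $x\le1$ we have $\Phi\ge2-3x/2>0$. For $x\ge1$ put $s=\sqrt x$, and use the tangent bounds $(x+1)^{3/2}\ge s^3+3s/2$ and $(x+1)^{3/2}\ge3x-1$. They give
\[
\Phi\ge(s-1)(2-s)\qquad\text{and}\qquad\Phi\ge s(s-2)^2+(s-2)/2 .
\]
The first bound covers $1\le s\le2$, and the second covers $s\ge2$.

(e) For $a=r$ near $2$, take $\kappa=8$. Take $(b,w)=(3/2,1)$ for $c=1$ and $(b,w)=(5/2,10)$ for $c=-1$. At $r=2$, \eqref{hj} reads
\[
\tfrac34-x\le1\le x^2-2x+\tfrac92,\qquad\tfrac{35}4-x\le10\le x^2-2x+\tfrac{25}2,
\]
and all these inequalities are strict for $x\ge0$. As $x\to\infty$, uniformly for $r$ near $2$, the left side of \eqref{hj} is asymptotic to $rc(b-r)x^\alpha<0$, and the right side to $\alpha x^r$. So \eqref{hj} holds for $x\ge x_0$, with $x_0$ independent of $r$. On $[0,x_0]$ it holds for $r$ near $2$ by continuity.
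\end{proof}

In the other direction we use Franchetti's constant (see \cite{Fr,Pi}),
\[
C_p=\sup_{s,t>0,\ s+t=1}(s^{p-1}+t^{p-1})^{1/p}(s^{r-1}+t^{r-1})^{1/r}.
\]

\begin{lem}\label{low}
We have $K_{p,p}\ge r^{1/r}C_p$. With $n=\max\{p,r\}$, we have $C_p^n\ge2^{n-1}(2en)^{-1/2}$.
\end{lem}

\begin{proof}
Let $G$ be linear on $[0,m]$ and on $[m,1]$, with $G(m)=1$. Put $s=m$ and $t=1-m$. Then
\[
\mathcal I_m(G)=r(s^{1-r}+t^{1-r}),\qquad\min_c\|G'+c\|_r=(st)^{-1}(s^{1-p}+t^{1-p})^{-1/p}.
\]
Take $f'(x)=G(\mu_m(x,\infty))^\alpha$. This $f$ grows logarithmically, so $Y=f(X_m)$ is integrable. By \eqref{fub},
\[
\|f'\|_p^p=\mathcal I_m(G)=\E[(G'+c)(Y-\E Y)]\le\|G'+c\|_r\|Y-\E Y\|_p .
\]
Thus $A(\mu_m)\ge\mathcal I_m(G)^{1/r}/\min_c\|G'+c\|_r$, which is the first assertion.

For the second, the arithmetic--geometric mean inequality gives $C_p^n\ge2^{n-1}s^{n-1}\sqrt{st}$. Take $t=1/(2n)$, for which $s^{2n-1}\ge1/e$.
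\end{proof}

\begin{thm}\label{tP}
There is $p_0<2$ such that $K_{p,p}=p^{1/p}p'^{\,1/p'}$ for $p_0<p\le3$. For all $p\ge2$ we have $K_{p,p}\le2$. On the other hand, $K_{p,p}>p^{1/p}p'^{\,1/p'}$ for $p\le5/4$ and for $p\ge7$, and $K_{p,p}>2$ for $p\le22/21$.
\end{thm}

\begin{proof}
The first two assertions follow from Lemmas \ref{two}, \ref{bell} and \ref{verify}. By Lemma \ref{low}, $K_{p,p}>k_{p,p}$ as soon as $2^{n-1}(2en)^{-1/2}>p^{n/p}$. For $p\ge7$, the right side equals $n$ and the inequality holds. For $p\le5/4$, we have $n=r\ge5$, so the left side exceeds $3$, while the right side is $p^{r-1}<e$. Finally, for $r\ge22$ the same lemma gives $K_{p,p}^r\ge2^r\sqrt{r/(8e)}>2^r$.
\end{proof}

\subsection*{The factor 2 and the Sobolev-type inequality}

The diagonal controls all $p\le q$ in terms of the smaller constant $B_*$.

\begin{thm}\label{tU}
Let $1<p\le q<\infty$. Then $B_*\le A\le K_{q,q}B_*\le\frac52B_*$. If $q\ge2$, then
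\[
B_*\le A\le2B_* .
\]
For each fixed $p$, the factor $2$ cannot be replaced by a smaller number independent of $q$. It fails for $p=q\le22/21$.
\end{thm}

\begin{proof}
Let the pair be standard, with $\mu$ supported in a compact interval $J$, and let $\|f'\|_p<\infty$. On $J$, put $F=|f'|+\varepsilon$ and $\nu_1=F^{p-q}\dd x$. Then $\|f'\|_{\nu_1,q}^q\le\|f'\|_p^p$. Form $\hat\nu_1$ with the exponent $q$. H\"older's inequality gives
\[
\hat\nu_1[x,y]^{1/q'}=\Big(\int_x^yF^{(q-p)/(q-1)}\Big)^{1/q'}\le\|F\|_{L^p(J)}^{1-p/q}(y-x)^{1/p'} .
\]
Theorem \ref{tM} for $(\mu,\nu_1)$, with both exponents equal to $q$, therefore yields
\[
\|f-\pi(f)\|_{\mu,q}\le K_{q,q}B_*\|F\|_{L^p(J)}^{1-p/q}\|f'\|_p^{p/q}.
\]
Let $\varepsilon\to0$ and apply Lemma \ref{red}. This proves $A\le K_{q,q}B_*$.

By Theorem \ref{tN} and the weighted arithmetic--geometric mean inequality,
\[
K_{q,q}\le2^{|1-2/q|}q^{1/q}q'^{\,1/q'}\le2+\tfrac12 .
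\]
Theorem \ref{tP} gives the factor $2$ for $q\ge2$, and its failure for $p=q\le22/21$. For any $p$, the supremum of $A/B_*$ over two-point measures is $C_q$. By Lemma \ref{low}, $\liminf_{q\to\infty}C_q\ge2$.
\end{proof}

\begin{cor}
Let $d>2$, $p=2$ and $q=2d/(d-2)$. The optimal constant in the Sobolev-type inequality $\|f-\pi(f)\|_{\mu,q}^2\le A_S\|f'\|_{\nu,2}^2$ satisfies
\[
B_*^2\le A_S\le\min\big\{4B_*^2,\ 2^{2/d}k_{q,2}^2(B^*)^2\big\}.
\]
\end{cor}

\begin{proof}
Combine Theorems \ref{tM} and \ref{tU} with Lemma \ref{two}.
\end{proof}

This improves the bound $4(B^*)^2$ of \cite[Theorem 3.1]{C13}, and it allows atoms.

Two questions about $K_{q,p}$ remain open. Where it exceeds $k_{q,p}$, we have the variational formula \eqref{K} but no closed form. On the diagonal, we have not decided whether $K_{p,p}=k_{p,p}$ for $5/4<p\le p_0$ or for $3<p<7$. The range $q<p$ requires isoperimetric constants of a different kind and is not treated here.

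\end{document}
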